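# Heights of isogenous $j$-invariants without the Faltings height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pazuki's two bounds for the variation of the height of the $j$-invariant under an isogeny, with smaller constants. It uses only the product formula and textbook facts about lattices, modular forms and elliptic curves.

## 1. Known results and what is new

Let $\varphi:E_1\to E_2$ be an isogeny of degree $N$ between elliptic curves over $\overline{\mathbb Q}$, with $j$-invariants $j_1,j_2$. Let $h$ be the absolute logarithmic Weil height. Pazuki [P, Theorem 1.1] proved

$$|h(j_1)-h(j_2)|\le 9.204+12\log N,$$

$$h(j_1)-h(j_2)\le 10.68+6\log N+6\log(1+h(j_1)).$$

His proof passes through the Faltings height, and hence through Néron models and semistable reduction. It uses the isogeny inequality of Faltings and Raynaud [F, R], Silverman's height formulas [Si1], a lemma of Gaudron and Rémond on injectivity diameters [GR], and a lower bound for $|j(\tau)|$ obtained by numerically solving a hypergeometric equation.

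These are the best bounds of this form, and this is the simplest proof, that I know of. The later work I know concerns modular polynomials, function fields, Drinfeld modules or higher dimensions. I could not search the literature, so this account is from memory.

We prove the following, which implies both of Pazuki's inequalities.

**Theorem.** *With the notation above,*

$$|h(j_1)-h(j_2)|\le 8.3+12\log N, \tag{1}$$

$$h(j_1)-h(j_2)\le 9.2+6\log N+6\log\Big(1+\frac{h(j_1)}{2\pi}\Big). \tag{2}$$

The main novelty is the proof, which uses none of the tools listed above. We write $j=A/D$ as a quotient of two modular forms of weight 12, and compare $\max(|A|,|D|)$ for the two curves one place at a time.

* At a finite place, this maximum cannot increase along a normalized isogeny, because the new values are roots of monic homogeneous equations in the old ones (Lemma 1). This replaces all the arithmetic geometry.
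* At an infinite place, the maximum is controlled by the shortest period. A two-case estimate (Lemma 2) replaces the hypergeometric computation.

Two ideas are borrowed. Lemma 1 is a homogeneous version of the classical integrality argument for the modular equation and for quotients of discriminants [L, Chapters 5 and 12]. Bounding $\max(|A|,|D|)$ on the fundamental domain is an idea from [P, Lemma 3.2], which builds on [GR, Lemme 7.9]. Both of our lemmas are proved in full.

## 2. Notation and textbook facts

For a lattice $L\subset\mathbb C$ with Weierstrass invariants $g_2(L),g_3(L)$, put

$$A=(12g_2)^3,\qquad D=g_2^3-27g_3^2,\qquad j=A/D,\qquad M=\max(|A|,|D|).$$

Replacing $L$ by $wL$ multiplies $A$ and $D$ by $w^{-12}$. For $\operatorname{Im}\tau>0$, let $\Lambda_\tau=2\pi(\mathbb Z+\mathbb Z\tau)$ and $q=e^{2\pi i\tau}$. For any function $f$ of lattices, write $f(\tau)=f(\Lambda_\tau)$.

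We use the following facts; see [Se, Chapter VII] and [Si2, Chapters III and VI].

**(a)** $A(\tau)$ and $D(\tau)$ are modular forms of weight 12 for $\mathrm{SL}_2(\mathbb Z)$, with

$$A(\tau)=Q^3,\quad Q=1+240\sum_{n\ge1}\sigma_3(n)q^n,\qquad D(\tau)=q\prod_{n\ge1}(1-q^n)^{24},$$

where $\sigma_3(n)=\sum_{d\mid n}d^3$. Modular forms of weight 0 are constant.

**(b)** Every lattice can be written $w\Lambda_\tau$, where $2\pi w$ is a shortest nonzero vector and $\operatorname{Im}\tau\ge\sqrt3/2$.

**(c)** The sublattices of index $N$ in $\Lambda_\tau$ are, without repetition, the lattices $d\,\Lambda_{(a\tau+b)/d}$ for integers $a,b,d$ with $ad=N$ and $0\le b<d$.

**(d)** A complex elliptic curve $y^2=4x^3-g_2x-g_3$ is isomorphic to $\mathbb C/L$ for a lattice $L$ with invariants $g_2,g_3$, in such a way that $dx/y=dz$. Every isogeny $\mathbb C/L\to\mathbb C/L'$ is induced by multiplication by a nonzero complex number.

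**(e)** Every isogeny has a dual isogeny, of the same degree, in the opposite direction.

## 3. Two lemmas

**Lemma 1.** *Let $L\subset L'$ be lattices and let $f\in\{A,D\}$. Then $f(L')$ is a root of a polynomial*

$$X^n+\sum_{k=1}^n P_k\big(A(L),D(L)\big)X^{n-k},$$

*where each $P_k$ is a homogeneous polynomial of degree $k$ whose coefficients are algebraic integers.*

*Proof.* Let $N=[L':L]$. For any lattice $\Lambda$, write

$$\prod_{\Lambda'\supset\Lambda,\ [\Lambda':\Lambda]=N}\big(X-f(\Lambda')\big)=X^n+\sum_{k=1}^n s_k(\Lambda)X^{n-k}.$$

We must show that $s_k=P_k(A,D)$. Since $s_k(w\Lambda)=w^{-12k}s_k(\Lambda)$, it suffices to treat $\Lambda=\Lambda_\tau$, and $s_k(\tau)$ transforms with weight $12k$ under $\mathrm{SL}_2(\mathbb Z)$.

The lattices $N\Lambda'$ are exactly the sublattices of index $N$ in $\Lambda_\tau$. By (c), the $\Lambda'$ are therefore the lattices $a^{-1}\Lambda_{(a\tau+b)/d}$, and

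$$f(\Lambda')=a^{12}f\Big(\frac{a\tau+b}{d}\Big).$$

By (a), this is a convergent power series in $e^{2\pi i\tau/N}$ with algebraic integer coefficients. Hence $s_k(\tau)$ is a modular form of weight $12k$ with algebraic integer Fourier coefficients.

Every such form $F$ has the required shape, by induction on $k$. If $k=0$, it is constant. If $k\ge1$, let $c$ be its constant term. Since $D$ has no zero in the upper half plane and $q/D\in\mathbb Z[[q]]$, the quotient $(F-cA^k)/D$ is a modular form of weight $12(k-1)$ with algebraic integer Fourier coefficients, and the induction hypothesis applies to it. ∎

Write $\log^+t=\log\max(1,t)$.

**Lemma 2.** *If $\operatorname{Im}\tau\ge\sqrt3/2$, then*

$$\frac1{400}\le M(\tau)\le10\qquad\text{and}\qquad \operatorname{Im}\tau\le1+\frac{\log^+|j(\tau)|}{2\pi}.$$

*Proof.* Put $r=|q|\le e^{-\pi\sqrt3}<1/230$. Since $\sigma_3(n)\le n^4\le16^{n-1}$,

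$$|Q-1|\le\frac{240r}{1-16r}\le260r.$$

Also $\prod(1-r^n)^{24}\ge1-\frac{24r}{1-r}>\frac78$ and $1-r^n\le|1-q^n|\le(1-r^n)^{-1}$, so

$$\tfrac78\,r\le|D|\le\tfrac87\,r.$$

These estimates give $M\le(1+260/230)^3<10$. For the lower bound there are two cases.

* If $r\le1/325$, then $|Q|\ge1/5$, so $|A|\ge1/125$.
* If $r\ge1/325$, then $|D|\ge7/2600>1/400$.

Finally, since $3200/7<500<e^{2\pi}$,

$$\max(1,|j|)=\frac{M}{|D|}\ge\frac{7}{3200\,r}\ge e^{2\pi(\operatorname{Im}\tau-1)}.$$

Taking logarithms gives the second assertion. ∎

## 4. Proof of the theorem

Let $\psi:E\to E'$ be any isogeny of degree $N$ over $\overline{\mathbb Q}\subset\mathbb C$. Choose equations

$$E:\ y^2=4x^3-g_2x-g_3,\qquad E':\ y^2=4x^3-g_2'x-g_3'.$$

We have $\psi^*(dx/y)=u\,dx/y$ for some $u\in\overline{\mathbb Q}^{\times}$. Replacing the coordinates $(x,y)$ on $E'$ by $(u^2x,u^3y)$, we may assume $u=1$. Let $K\subset\mathbb C$ be a number field over which both equations and $\psi$ are defined.

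For each embedding $\sigma:K\to\mathbb C$, fact (d) gives lattices $L_\sigma,L'_\sigma$ for the conjugate curves. The conjugate isogeny pulls $dz$ back to $dz$, so it is induced by $z\mapsto z$. Thus

$$L_\sigma\subset L'_\sigma\quad\text{with index }N.$$

For each place $v$ of $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. Put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$, so that $\sum_{v\mid\infty}n_v=1$. Set

$$\alpha=(12g_2)^3,\qquad\delta=g_2^3-27g_3^2,\qquad j=\alpha/\delta,\qquad M_v=\max(|\alpha|_v,|\delta|_v),$$

and define $\alpha',\delta',j',M'_v$ likewise for $E'$. The product formula for $\delta$ gives $h(j)=\sum_v n_v\log^+|j|_v=\sum_vn_v\log M_v$, and similarly for $j'$. Hence

$$h(j')-h(j)=\sum_v n_v\log\frac{M'_v}{M_v}. \tag{3}$$

**Finite places.** Extend $|\cdot|_v$ to $\overline{\mathbb Q}$, and apply Lemma 1 to $L_\sigma\subset L'_\sigma$ with $\sigma$ the inclusion. Each of $\alpha',\delta'$ is a root of a polynomial $X^n+\sum_k c_kX^{n-k}$ with $|c_k|_v\le M_v^k$. Such a polynomial has no root with $|X|_v>M_v$, since the leading term would strictly dominate all the others. Therefore

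$$M'_v\le M_v. \tag{4}$$

**Infinite places.** Let $\sigma$ induce $v$. Write $L_\sigma=w\Lambda_\tau$ and $L'_\sigma=w'\Lambda_{\tau'}$ as in (b). By Lemma 2,

$$\frac{M'_v}{M_v}=\frac{|w'|^{-12}M(\tau')}{|w|^{-12}M(\tau)}\le4000\,\Big|\frac{w}{w'}\Big|^{12}. \tag{5}$$

We bound $|w/w'|$ in two ways. First, $2\pi Nw'$ is a nonzero vector of $L_\sigma$, and $2\pi w$ is a shortest one. So

$$|w/w'|\le N. \tag{6}$$

Second, comparing covolumes gives $|w|^2\operatorname{Im}\tau=N|w'|^2\operatorname{Im}\tau'$. Since $j(\tau')=\sigma(j')$, Lemma 2 yields

$$|w/w'|^2=N\,\frac{\operatorname{Im}\tau'}{\operatorname{Im}\tau}\le\frac{2N}{\sqrt3}\Big(1+\frac{\log^+|j'|_v}{2\pi}\Big). \tag{7}$$

**Summing over the places.** From (3), (4), (5) and (6),

$$h(j')-h(j)\le\log4000+12\log N.$$

As $\log4000<8.3$, applying this to $\varphi$ and to its dual proves (1).

Using (7) instead of (6), and then the concavity of the logarithm together with $\sum_{v\mid\infty}n_v\log^+|j'|_v\le h(j')$, we get

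$$
\begin{aligned}
h(j')-h(j)&\le\log\frac{4000\cdot64}{27}+6\log N+6\sum_{v\mid\infty}n_v\log\Big(1+\frac{\log^+|j'|_v}{2\pi}\Big)\\
&\le 9.2+6\log N+6\log\Big(1+\frac{h(j')}{2\pi}\Big).
\end{aligned}
$$

Applying this to the dual of $\varphi$, for which $j=j_2$ and $j'=j_1$, proves (2). ∎

## References

The proof uses only [Se] and [Si2], for facts (a)–(e). The other references are cited for credit.

* **[F]** G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983), 349–366.
* **[GR]** É. Gaudron and G. Rémond, *Théorème des périodes et degrés minimaux d'isogénies*, Comment. Math. Helv. 89 (2014), 343–403.
* **[L]** S. Lang, *Elliptic Functions*, 2nd ed., Graduate Texts in Mathematics 112, Springer, 1987.
* **[P]** F. Pazuki, *Modular invariants and isogenies*, Int. J. Number Theory 15 (2019), 569–584; arXiv, November 2016.
* **[R]** M. Raynaud, *Hauteurs et isogénies*, Astérisque 127 (1985), 199–234.
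* **[Se]** J.-P. Serre, *A Course in Arithmetic*, Graduate Texts in Mathematics 7, Springer, 1973.
* **[Si1]** J. H. Silverman, *Heights and elliptic curves*, in *Arithmetic Geometry* (G. Cornell and J. H. Silverman, eds.), Springer, 1986, 253–265.
* **[Si2]** J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.
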